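\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
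\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title[Poisson cohomology of homogeneous spaces]
{Poisson cohomology of homogeneous spaces of semi-simple Poisson Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the torus invariant Poisson cohomology of every algebraic Poisson homogeneous space of a standard complex semi-simple Poisson Lie group, and of every Poisson homogeneous space of its compact real form. The coefficients may be any power of the canonical line bundle other than the first. The answer is a direct sum of topological cohomology groups of those torus orbits of symplectic leaves whose isotropy Lie algebras are unimodular. Open Richardson varieties, positroid varieties and double Bruhat cells appear as examples. For a generic standard structure we obtain the entire Poisson cohomology of most complex flag varieties, of the Bruhat Poisson structure, and of compact symmetric spaces of inner type.
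\end{abstract}
\maketitle

\section{Introduction}

For a Poisson manifold $(X,\pi)$ with canonical line bundle $K_X$, each power $K_X^N$ is a representation of the Lie algebroid $T^*X$ \cite{ELW}. The resulting groups $H^\bullet(X,\pi;K_X^N)$ form the \emph{generalized Poisson cohomology} of $(X,\pi)$. The case $N=0$ is Poisson cohomology, and $N=1$ is Poisson homology. For a Poisson homogeneous space, Lu \cite{Lu} expressed these groups as relative Lie algebra cohomology with infinite dimensional coefficients. She proposed two tasks for the spaces attached to semi-simple groups, in particular for flag varieties and compact symmetric spaces: to study their symplectic groupoids and to compute their cohomology. Symplectic groupoids have since been constructed in general \cite{BIL}. This paper concerns the cohomology.

Let $G$ be a complex semi-simple Lie group with maximal torus $T$ and a standard Poisson structure $\pi_G$. Such structures depend on a parameter $u\in\wedge^2\ft$. An algebraic Poisson homogeneous space $(X,\pi)$ of $(G,\pi_G)$ is a finite union of $T$-orbits of symplectic leaves, called $T$-leaves. These are the orbits of the Lie algebroid $T^*X\rtimes\ft$, and we call a $T$-leaf $Z$ \emph{unimodular} if its isotropy Lie algebras are unimodular. The determinant of the normal bundle of such a leaf is flat and defines a local system $\cL_Z$. Our main result, Theorem \ref{main}, says that
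\begin{equation}\label{intro}
H^k(X,\pi;K_X^N)^T\;\cong\bigoplus_{Z\ \mathrm{unimodular}}H^{k-\codim Z}\bigl(Z;\cL_Z^{1-N}\bigr)\qquad (N\le 0),
\end{equation}
and gives a dual formula for $N\ge2$. Theorem \ref{compact} is the corresponding statement for the $C^\infty$ cohomology of an arbitrary Poisson homogeneous space of the compact form $K$. There the $T$-leaves are those of the complexification.

We give two groups of applications. First, the invariant Poisson cohomology ring of a flag variety $G/P$ is the singular cohomology ring of its open $T$-leaf (Theorem \ref{flag}). For full flag varieties it is therefore given by extensions between Verma modules. For Grassmannians it is counted by rational Catalan numbers (Example \ref{catalan}).

Second, let $T_c=T\cap K$, and let $G^{v,w}$ denote the double Bruhat cells. For the Poisson structures of \cite{LW} on $K$ and $K/T_c$ we find
\begin{gather*}
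H^\bullet(K,\pi_K)^T\cong H^\bullet(G^{w_0,w_0}),\\
H^k(K/T_c,\pi)^T\cong\bigoplus_{w\in W}H^{k-2\ell(w_0w)}(G^{w,w}/T).
\end{gather*}
For a compact symmetric space with the Poisson structure of \cite{FL}, we find the cohomology ring of an explicit affine open subset of the complex symmetric space (Theorem \ref{three}).

For generic $u$ we also remove the restriction to invariants. For most $G/P$ the only other classes are one in top degree for each $T$-fixed point (Theorem \ref{flag}). For $K/T_c$ and for symmetric spaces of inner type there are no other classes (Theorem \ref{generic}). We do not determine the non-invariant classes for special $u$, such as $u=0$, and the formulas do not cover $N=1$.

As far as we know, these groups had been computed only in special cases, such as the two-sphere \cite{Gi,Ro} and the toric case, which includes projective spaces \cite{Ho}. The linear model for $SU(2)$ is treated in \cite{BL}, the $K$-invariant Poisson cohomology of $K/T_c$ in \cite{Lu97,EL1}, and the Poisson homology of $G$ in \cite{FT}. The work closest to \eqref{intro} is that of Pym and Schedler \cite{PS}, who studied Poisson cohomology through holonomic $\cD$-modules, and that of Matviichuk, Pym and Schedler \cite{MPS}. The latter describes the cohomology of log symplectic manifolds with normal crossings in terms of the leaves preserved by the modular flow. Unimodular $T$-leaves are an equivariant analogue of those leaves. The singularities here are in general not normal crossings. We handle them by using \cite{Lu} to move the local problem to the flag variety of $G\times G$, where a degeneration reduces it to a weight argument in the manner of Kostant \cite{Ko}.

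\subsection{Notation}
All cohomology has complex coefficients, and $\HH^\bullet$ denotes hypercohomology. We write $\det$ for the top exterior power and $\DD$ for Verdier duality. The Chevalley--Eilenberg complex of a Lie algebra $\fs$ with coefficients in $V$ is $C(\fs,V)$. If a group acts on $X$, then $v_X$ is the vector field generated by an element $v$ of its Lie algebra. Sheaves are taken in the classical topology.

\section{Some facts on Lie algebroids and $T$-leaves}

\subsection{The complex of a Lie algebroid}
Let $A$ be a holomorphic or smooth Lie algebroid over $X$, and let $E$ be a representation of $A$. Denote by $\cC(A,E)$ the complex of sheaves of sections of $\wedge^\bullet A^*\otimes E$. The kernel $\fs_x$ of the anchor at $x$ is the \emph{isotropy Lie algebra}. Evaluation at $x$ gives a chain map
\[
\res_x:\ \cC(A,E)_x\lra C(\fs_x,E_x).
\]
We say that $A'$ is a \emph{pull-back} of $A$ along a submersion $f$ if we are given a fiberwise surjective morphism $A'\to A$ over $f$ whose kernel is mapped by the anchor isomorphically onto $\ker f_*$. Locally $A'$ is then the product of $A$ with the tangent bundle of a ball. The Poincar\'e lemma with parameters gives the following.

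\begin{lemma}\label{pullback}
If $A'$ is a pull-back of $A$ along $f$, then $f^{-1}\cC(A,E)\to\cC(A',f^*E)$ is a quasi-isomorphism. The isotropy Lie algebras at $x'$ and $f(x')$ are identified, compatibly with the maps $\res$. The orbits of $A'$ are the connected components of the preimages of the orbits of $A$.
\end{lemma}

\subsection{Holonomic complexes}
Let $\cC$ be a bounded complex of holomorphic vector bundles and differential operators on a complex manifold $X$ of dimension $n$. Then $\cC=\mathcal Hom_{\cD_X}(\cM,\cO_X)$ for the complex of $\cD_X$-modules $\cM=\cD_X\otimes_{\cO_X}\cC^*$. The complex $\cC^t=K_X\otimes_{\cD_X}\cM$ consists of the transposed operators. We call $\cC$ \emph{(regular) holonomic} if the cohomology modules of $\cM$ are. We will use the following known results.

\begin{theorem}\label{Dmod}
1) If $\cC$ is holonomic, then it is constructible and $\DD\cC\cong\cC^t[n]$.

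2) Suppose that $\cC$ is regular holonomic. Then for each $x$ the map from $\cC_x$ to its formal completion is a quasi-isomorphism. If $X$ is a complexification of a real analytic manifold $M$, then the map from $\cC|_M$ to the complex of $C^\infty$ sections over $M$ is a quasi-isomorphism.
\end{theorem}

Part 1) is due to Kashiwara; see \cite[\S4.6]{HTT}. For the formal comparison see \cite{KK}. Both assertions in 2) are cases of the comparison theorem for solutions of regular holonomic modules with values in the Whitney tensor product $\cF\overset{\mathrm w}{\otimes}\cO_X$ \cite[\S10]{KS}, with $\cF=\CC_{\{x\}}$ and $\cF=\CC_M$.

\begin{corollary}\label{duality}
Let $A$ be a holomorphic Lie algebroid of rank $m$ over a smooth variety $X$ of dimension $n$. Assume that $A$ has finitely many orbits and that they are locally closed subvarieties. Then
\[
\DD\,\cC(A,E)\cong\cC(A,E^*\otimes\det A\otimes K_X)[n+m].
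\]
\end{corollary}

\begin{proof}
The symbol of the differential at $\xi\in T^*X$ is exterior multiplication by the pull-back of $\xi$ to $A$. The symbol complex is thus exact unless $\xi$ is conormal to an orbit, so $\cC(A,E)$ is holonomic. By the Stokes formula of \cite[\S5]{ELW}, its transpose is $\cC(A,E^*\otimes\det A\otimes K_X)[m]$.
\end{proof}

\subsection{Poisson manifolds with torus actions}
Let $T$ be a complex torus of dimension $r$, with maximal compact subgroup $T_c$, acting by Poisson automorphisms on a holomorphic Poisson manifold $(X,\pi)$. By definition, $H^\bullet(X,\pi;K_X^N)$ is the hypercohomology of $\cC(T^*X,K_X^N)$. A superscript $T$ denotes the subspace annihilated by $\ft$.

Let $A_X=T^*X\rtimes\ft$ be the Lie algebroid with anchor $(\alpha,t)\mapsto\tilde\pi(\alpha)+t_X$ and with $[t,\alpha]=L_{t_X}\alpha$. Its orbits are the \emph{$T$-leaves} of $X$. In the representation $K_X$, the sections $df$ and $t$ act by Lie derivative along their anchors. In particular $\det A_X\otimes K_X\cong K_X^2$ as representations. Set
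\[
\cP_N=\cC(A_X,K_X^N).
\]
The same definitions apply to a smooth Poisson manifold with an action of $T_c$.

\begin{lemma}\label{invariants}
In both settings, $\HH^\bullet(X,\cP_N)\cong H^\bullet(X,\pi;K_X^N)^T\otimes\wedge^\bullet\ft^*$.
\end{lemma}

\begin{proof}
Compute $H^\bullet(X,\pi;K_X^N)$ by a complex $C$ of Fr\'echet spaces with a smooth $T_c$-action. One can take global sections in the smooth or Stein case, and the Dolbeault resolution in general. The left side is the cohomology of $C(\ft,C)$. Write $C=C^{T_c}\oplus C'$ by averaging. The Laplacian of $T_c$ is invertible on $C'$ by Fourier series, and it is null-homotopic on $C(\ft,C')$. So $C(\ft,C')$ is acyclic, and $H^\bullet(C')$ has no invariants.
\end{proof}

Let $Z$ be a $T$-leaf which is a locally closed submanifold, and let $\nu_Z$ be its normal bundle. As $Z$ is a $T$-stable Poisson submanifold, we have an exact sequence of Lie algebroids
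\begin{equation}\label{ideal}
0\lra\nu_Z^*\lra A_X|_Z\lra A_Z\lra0.
\end{equation}
This makes $\nu_Z^*$ a representation of $A_X|_Z$, in which $df$ and $t$ again act by Lie derivatives.

\begin{lemma}\label{leaf}
1) $A_Z$ is the product of $TZ$ with an abelian Lie algebra $\fa$ of dimension $r$.

2) $K_X|_Z\cong\det\nu_Z^*$ as representations of $A_X|_Z$.

3) The $T$-invariant multi-vector fields and the $T$-invariant forms on $Z$ form isomorphic differential graded algebras.
\end{lemma}

\begin{proof}
The bracket of $t_X$ with a Hamiltonian vector field is Hamiltonian. Hence the space $\ft_0$ of all $t$ for which $t_X(x)$ is tangent to the symplectic leaf does not depend on $x\in Z$. Choose a complement $\ft_1$ with basis $t_1,\dots,t_m$. Locally $Z$ is the product of a symplectic leaf $S$ with an open subset of $\ft_1$. Let $\theta_1,\dots,\theta_m$ be the closed $1$-forms on $Z$ that vanish on symplectic leaves and are dual to the $t_j$.

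1) The sum of $\ft_1$ and the annihilator of $\ft_1$ in $T^*Z$ is a subalgebroid $B$. It is stable under $\ft$, and the anchor maps it isomorphically onto $TZ$. For $t\in\ft_0$, let $b_t$ be the section of $B$ with anchor $t_Z$. The brackets of the sections $t-b_t$ with each other and with sections of $B$ lie in $B$ and have zero anchor, so they vanish. The $\theta_j$ are central. Together these sections frame the kernel of the anchor.

2) If $\dim S=2k$, then $\pi^k\wedge(t_1)_Z\wedge\dots\wedge(t_m)_Z$ trivializes $K_Z^{-1}$. It is invariant under $\ft$ and under Hamiltonian vector fields. Now use $K_X|_Z=K_Z\otimes\det\nu_Z^*$.

3) Locally the $\ft_1$-invariant forms are $\Omega(S)\otimes\wedge\ft_1^*$. The $\ft_1$-invariant multi-vector fields are those of $S$ tensored with $\wedge\ft_1$. Both differentials act on the first factor only. Identify the first factors by the symplectic form, and send $\theta_j$ to $t_j$. This is globally defined and $T$-equivariant.
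\end{proof}

By \eqref{ideal} and Lemma \ref{leaf}, the isotropy Lie algebra of $A_X$ at $x\in Z$ is unimodular if and only if it acts trivially on the fiber of $\det\nu_Z$. This condition is independent of $x\in Z$.

\begin{definition}
The $T$-leaf $Z$ is \emph{unimodular} if the isotropy Lie algebras of $A_X$ along $Z$ are unimodular. The representation on $\det\nu_Z$ then descends to a flat connection, and $\cL_Z$ denotes the local system of its flat sections.
\end{definition}

An open $T$-leaf is unimodular, and its local system is trivial.

\section{Lagrangian subalgebras and the flag variety of the double}

\subsection{Review on Lagrangian subalgebras}\label{review}
Let $G$ be a connected and simply connected complex semi-simple Lie group of rank $r$. Fix opposite Borel subgroups $B_\pm$ with nilradicals $\fn_\pm$, and let $T=B_+\cap B_-$. Let $W$ be the Weyl group, $w_0$ its longest element, $\rho$ the half sum of the positive roots, and $\kappa$ the Killing form. We use $\kappa$ to identify $\ft$ with $\ft^*$. Equip $\fd=\fg\oplus\fg$ with the form $\kappa\oplus(-\kappa)$, and embed $\fg$ diagonally.

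Let $\fl$ be a Lagrangian subalgebra of $\fd$. By a theorem of Karolinsky \cite{Ka} (see also \cite{EL2}), there is a parabolic subalgebra $\fq=\fp_1\oplus\fp_2$ of $\fd$, with nilradical $\fu$, such that
\[
\fu\subset\fl\subset\fq,\qquad \fl/\fu=\operatorname{graph}(\gamma)\oplus\fz_0\ \subset\ \fq/\fu=\fm_1\oplus\fm_2\oplus\fz .
\]
Here $\fm_i$ is the semi-simple part of the Levi quotient of $\fp_i$, the map $\gamma:\fm_1\to\fm_2$ is an isomorphism, and $\fz_0$ is a subspace of the center $\fz$. Since $\fu$ is the set of nilpotent elements of the radical of $\fl$, the normalizer of $\fl$ in $G\times G$ lies in the parabolic subgroup $Q$ with Lie algebra $\fq$. The preimage $\fl'\subset\fl$ of $\operatorname{graph}(\gamma)$ is generated by nilpotent elements. So it is the Lie algebra of a connected algebraic group $L'$, and the adjoint character $\chi_\fl$ of $\fl$ vanishes on it.

Let $Y=(B_+\times B_-)\backslash(G\times G)$. For $y\in Y$, let $\fb_y\subset\fd$ be its stabilizer, $\fn_y$ the nilradical of $\fb_y$, and $2\rho_y$ the character of $\fb_y$ on $\det\fn_y$. Set
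\[
\fs_y=\fl\cap\fb_y,\qquad \fs_y'=\fl\cap\fn_y=(\fl+\fb_y)^\perp .
\]
These are the isotropy Lie algebra of the transformation Lie algebroid $Y\rtimes\fl$ and the conormal space of its orbit. If $a\in\fb_y$ normalizes $\fl$, the exact sequence $0\to\fs_y\to\fl\to\fd/\fb_y\to(\fs'_y)^*\to0$ gives
\begin{equation}\label{trace}
\tr(\ad a|_{\fs_y})=\tr(\ad a|_{\fs'_y})=\tfrac12\tr(\ad a|_\fl)+\rho_y(a).
\end{equation}

The image of $\fb_y\cap\fq$ in $\fq/\fu$ is a Borel subalgebra $\bar\fb_1\oplus\bar\fb_2\oplus\fz$. In this way each $Q$-orbit in $Y$ fibers over the flag variety of $\fm_1\oplus\fm_2$, and the fibers are the orbits of $\exp\fu$. Therefore the orbits of $\fl$ coincide with those of $L'$. There are finitely many of them: inside a $Q$-orbit they are classified by the relative position of $\bar\fb_1$ and $\gamma^{-1}\bar\fb_2$.

\subsection{Unimodular orbits}
Call an $\fl$-orbit in $Y$ \emph{unimodular} if the Lie algebras $\fs_y$ along it are unimodular. Call $z\in\fq$ a \emph{grading element} if it is central modulo $\fu$ and its eigenvalues on $\fu$ have positive real parts. Such an element is semi-simple and normalizes $\fl$. For every $y$ there is an element $z_y\in(z+\fu)\cap\fb_y$, and the number $e(y)=\rho_y(z_y)$ depends only on the $Q$-orbit of $y$.

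\begin{lemma}\label{unimodular}
1) A unimodular orbit is open in its $Q$-orbit.

2) If $O\neq O'$ are unimodular orbits and $O'\subset\overline O$, then $e$ takes different values on $O$ and $O'$.

3) If $\fl$ contains a grading element, only the open orbit is unimodular.
\end{lemma}

\begin{proof}
1) By \eqref{trace}, $\rho_y$ vanishes on $\fl'\cap\fb_y$. This algebra maps onto $\bar\fb_1\cap\gamma^{-1}\bar\fb_2$, which contains a Cartan subalgebra of $\fm_1$. On that Cartan subalgebra, $\rho_y$ is the sum of a strictly dominant weight for $\bar\fb_1$ and a strictly dominant weight for $\gamma^{-1}\bar\fb_2$. The sum can vanish only if these two Borel subalgebras are opposite.

2) Choose a Cartan subalgebra of $\fd$ containing $z$, and positive roots for which $z_0=\operatorname{Re}z$ is dominant. The $Q$-orbits in $Y$ correspond to the Weyl group conjugates $wz_0$, and their closure order is the Bruhat order. The value of $\operatorname{Re}e$ is the half sum of the positive roots evaluated on $wz_0$, which is strictly monotone for the Bruhat order. By 1), $O$ and $O'$ lie in different $Q$-orbits.

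3) If $z\in\fl$, then $z_y\in\fs_y$, and its trace on $\fs'_y$ equals its trace on $\fu\cap\fn_y$. So unimodularity forces $\fu\cap\fn_y=(\fq+\fb_y)^\perp$ to be zero. The $Q$-orbit is then open, and 1) applies.
\end{proof}

\subsection{The stalks of the complex of $Y\rtimes\fl$}
Let $F$ be the homogeneous line bundle $K_Y^{1/2}$, with the action of $\fl$ twisted by $\frac12\chi_\fl$. Thus $F^2=\det\fl\otimes K_Y$.

\begin{lemma}\label{regular}
The complex $\cC(Y\rtimes\fl,F^N)$ is regular holonomic for every $N$.
\end{lemma}

\begin{proof}
The group $L'$ acts on the associated complex of algebraic $\cD$-modules $\cD_Y\otimes F^{-N}\otimes\wedge^\bullet\fl$. By the Cartan formula, the derivative of this action is homotopic to the action of $\fl'$ through $\cD_Y$. So the cohomology modules are coherent and $L'$-equivariant. As $L'$ has finitely many orbits, they are regular holonomic \cite[Theorem 11.6.1]{HTT}.
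\end{proof}

Let $c=\dim\fs'_y$. The nilpotent ideal $\fs'_y$ of $\fs_y$ acts trivially on the fiber $F_y$. So contraction with $\det\fs'_y$ defines the Hochschild--Serre edge map
\[
\iota:\ C(\fs_y,F_y^N)\lra C\bigl(\fs_y/\fs'_y,\ \det(\fs'_y)^*\otimes F^N_y\bigr)[-c].
\]

\begin{proposition}\label{stalk}
For $N\ge1$ and every $y\in Y$, the map $\iota\circ\res_y$ on the stalk $\cC(Y\rtimes\fl,F^N)_y$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
By Lemma \ref{regular} and Theorem \ref{Dmod}, we may replace the stalk by its completion. This is $C=C(\fl,I\otimes\chi)$, where $\chi=\frac N2\chi_\fl$ and $I$ is the $\fd$-module coinduced from the character $N\rho_y$ of $\fb_y$.

Choose a Cartan subalgebra $\fd_0$ of $\fb_y$, and let $\Delta^+$ be the set of roots of $\fn_y$. Choose $h\in\fd_0$ taking distinct positive integer values on $\Delta^+$, and let $\fd=\bigoplus\fd_j$ be the grading by $\ad h$. Filter $\fd$ by the subspaces $\fd_{\ge j}$, and give $\fl$ and $\wedge^\bullet\fl^*$ the induced filtrations. The module $I$ is the product of its weight spaces. Its weights are $N\rho_y+\beta$, with $\beta$ a sum of positive roots, and we filter it by the value of $\beta(h)$. As $\chi$ vanishes on $\fl\cap\fd_{\ge1}=\fs'_y$, we get a complete decreasing filtration of the complex $C$. It has a lowest graded piece, and $\iota\circ\res_y$ is the projection onto that piece. It suffices to show that all other graded pieces are acyclic.

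The graded algebra $\operatorname{gr}\fl\subset\fd$ is a limit of conjugates of $\fl$, so it is a Lagrangian subalgebra. Each nonzero $\fd_j$ with $j\ne0$ is a root space. Counting dimensions, we see that
\[
\operatorname{gr}\fl=\fv\oplus\fn_0,
\]
where $\fv\subset\fd_0$, and where $\fn_0$ is spanned by the root spaces of a closed set of roots $\Psi$ containing exactly one root from each pair $\pm\alpha$. Thus $\Psi$ is a positive system. Let $\rho_0$ be its half sum. The graded complex is
\[
C\bigl(\fv,\ C(\fn_0,\operatorname{gr}I)\otimes\chi\bigr),
\]
where $\chi$ is regarded as a character of $\fv\cong\fs_y/\fs_y'$.

The module $\operatorname{gr}I$ has infinitesimal character $(N-1)\rho_y$. By the theorem of Casselman and Osborne \cite{CO}, if $\mu$ is a weight of $H^\bullet(\fn_0,\operatorname{gr}I)$, then $\mu+\rho_0$ is a Weyl group conjugate of $(N-1)\rho_y$. On the other hand, the weights of $C(\fn_0,\operatorname{gr}I)$ are $\mu=N\rho_y+\beta-\sum_{\alpha\in S}\alpha$ with $S\subset\Psi$. We have
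\[
\rho_0-\sum_{\alpha\in S}\alpha=-\rho_y+\beta',
\]
where $\beta'$ is the sum of the elements of $\Delta^+$ in $(\Psi\setminus S)\cup(-S)$. Hence
\[
\mu+\rho_0=(N-1)\rho_y+\beta+\beta'.
\]
The weight $(N-1)\rho_y$ is dominant, so it is the highest of its conjugates. Therefore cohomology occurs only for $\beta=\beta'=0$, that is, for $\beta=0$ and $S=\Psi\cap\Delta^+$. This is exactly the lowest graded piece.
\end{proof}

\section{The generalized Poisson cohomology of $(G/H,\pi)$}

\subsection{Review on standard Poisson structures}\label{standard}
Let $u$ be a skew-symmetric endomorphism of $\ft$, and set
\[
\fg^*=(\fn_+\oplus\fn_-)+\{(ux+x,\ ux-x)\mid x\in\ft\}.
\]
The Manin triple $(\fd,\fg,\fg^*)$ defines the \emph{standard} Poisson structure $\pi_G$ with parameter $u$. It vanishes on $T$, so $T$ acts by Poisson automorphisms on every Poisson homogeneous space.

Let $H\subset G$ be an algebraic subgroup. By \cite{Dr}, the $(G,\pi_G)$-homogeneous Poisson structures $\pi$ on $X=G/H$ correspond to the $H$-stable Lagrangian subalgebras $\fl\subset\fd$ with $\fl\cap\fg=\fh$. Fix such a pair $(\pi,\fl)$. If $\fl$ is kept fixed and $u$ varies, then $\pi$ changes by the bi-vector field generated by a fixed nonzero multiple of $u\in\wedge^2\ft$.

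Let $q:G\to X$ be the projection. Let $p:G\to Y$ send $g$ to the coset of $(g,g)$; it is a principal $T$-bundle over an open subset of $Y$. The algebra $\fd$ acts on $G$ by
\[
\lambda_a(g)=(r_g)_*\,\mathrm{pr}_\fg\Ad_ga ,
\]
where $\mathrm{pr}_\fg$ is the projection along $\fg^*$. This action commutes with left translations by $T$, and $p$ is $\fd$-equivariant.

Lu proved that $T^*X$ is the $H$-quotient of $G\rtimes_\lambda\fl$, and that $K_X$ is the $H$-quotient of a representation whose square is $\det\fl\otimes K_G$ \cite[Theorems 4.7 and 4.10]{Lu}. Her proofs apply without change in the holomorphic category. The identifications are made by left translation, so they are $T$-equivariant.

\begin{lemma}\label{transfer}
1) The Lie algebroid $\tilde A=G\rtimes(\fl\oplus\ft)$ is a pull-back of $A_X$ along $q$, and of $Y\rtimes\fl$ along $p$. Its representations $q^*K_X$ and $p^*F$ are isomorphic.

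2) $X$ has finitely many $T$-leaves, and they are smooth locally closed subvarieties.

3) For $x=q(g)$ and $y=p(g)$, the isotropy Lie algebra of $A_X$ at $x$ is identified with $\fs_y$. The conormal space of the $T$-leaf corresponds to $\fs'_y$. It consists of the covectors
\begin{equation}\label{conormal}
v_X(x)\longmapsto\kappa(a-b,v),\qquad (a,b)\in\Ad_g\fl\cap(\fn_+\oplus\fn_-).
\end{equation}
\end{lemma}

\begin{proof}
1) The kernels of the two morphisms are $\fh$ and $\ft$. The vertical bundle of $p$ is framed by invariant vector fields, so $K_G\cong p^*K_Y$. Thus $q^*K_X$ and $p^*F$ have isomorphic squares. A representation on a line bundle is determined by its square, and $G$ is simply connected, so they are isomorphic.

2) By Lemma \ref{pullback}, the $T$-leaves are the images under $q$ of the components of the sets $p^{-1}(O)$, where $O$ is an $L'$-orbit. (This description is known; see \cite{EL2,LY}.)

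3) An element of $\fs_y'$ is taken by $\Ad_g$ into $\fg^*$, so its vector field vanishes at $g$. Its image in $T_x^*X$ is the covector \eqref{conormal}, which therefore lies in $\ker\tilde\pi$. This covector also annihilates $\ft$, so it is conormal to the $T$-leaf. The dimensions agree by Lemma \ref{pullback}.
\end{proof}

\subsection{The decomposition theorem}
For a unimodular $T$-leaf $Z$, let $c_Z$ be its codimension and $j:Z\to X$ the inclusion. Set
\[
\cF_{Z,N}=\begin{cases}Rj_*\cL_Z^{1-N}&\text{if }N\le0,\\ j_!\,\cL_Z^{1-N}&\text{if }N\ge2.\end{cases}
\]

\begin{theorem}\label{main}
Let $(X=G/H,\pi)$ be a Poisson homogeneous space of $(G,\pi_G)$ with $H$ algebraic, and let $N\ne1$. Then, in the derived category of sheaves on $X$,
\begin{equation}\label{decomposition}
\cP_N\;\cong\;\bigoplus_Z\cF_{Z,N}[-c_Z]\otimes\wedge^\bullet\CC^r,
\end{equation}
where $Z$ runs over the unimodular $T$-leaves. The space $H^k(X,\pi;K_X^N)^T$ is finite dimensional and isomorphic to $\bigoplus_Z\HH^{k-c_Z}(X,\cF_{Z,N})$. In particular, \eqref{intro} holds.
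\end{theorem}

We prove Theorem \ref{main} in \S\ref{proofmain}, after drawing some consequences. Let $X^\circ$ be the open $T$-leaf. By the proof of Lemma \ref{leaf}, it is the complement of the zero set of a section of $K_X^{-1}$. So it is affine when $X$ is affine or a flag variety.

\begin{corollary}\label{open}
Suppose that $\fl$ contains a grading element and that $X^\circ$ is affine. Then $H^\bullet(X,\pi)^T\cong H^\bullet(X^\circ)$ as graded algebras.
\end{corollary}

\begin{proof}
By Lemma \ref{unimodular}, only $X^\circ$ occurs in \eqref{decomposition}. So $\cP_0\to Rj_*j^{-1}\cP_0$ is an isomorphism. The isomorphism of Lemma \ref{invariants} is compatible with restriction, so $H^\bullet(X,\pi)^T\to H^\bullet(X^\circ,\pi)^T$ is an isomorphism of algebras. Now apply 3) of Lemma \ref{leaf}.
\end{proof}

\subsection{Flag varieties}
Let $P\supset B_+$ be a proper parabolic subgroup with nilradical $\fn_P$. Let $X=G/P$ and $n=\dim X$, and let $\pi$ be the projection of $\pi_G$. Then
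\[
\fl=\{(a,b)\in\fp\oplus\fp\mid a-b\in\fn_P\}.
\]
By \S\ref{review}, $X^\circ$ consists of the conjugates of $\fp$ which are in general position with respect to both $B_+$ and $B_-$, and in whose Levi quotient $B_+$ and $B_-$ induce opposite Borel subalgebras. This is the open projected Richardson variety; compare \cite{GY}. For $x\in X^T$, let $\delta_x$ be the weight of $\det T_xX$. These weights are nonzero and form one $W$-orbit.

\begin{theorem}\label{flag}
1) For every $u$, $H^\bullet(G/P,\pi)^T\cong H^\bullet(X^\circ)$ as graded algebras.

2) Suppose that the weights $\delta_x$ are not proportional to roots. Then for all $u$ in a nonempty Zariski open set,
\[
H^\bullet(G/P,\pi)\;\cong\;H^\bullet(X^\circ)\ \oplus\bigoplus_{x\in X^T}(\det T_xX)[-n]
\]
as graded $T$-modules.
\end{theorem}

\begin{proof}
1) Choose $z$ in the center of a Levi subalgebra of $\fp$ with positive eigenvalues on $\fn_P$. Then $(z,z)\in\fl$, and Corollary \ref{open} applies.

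2) Only the finitely many weights of $\bigoplus H^j(X,\wedge^iTX)$ can occur, so we may fix a weight $\mu\ne0$. Let $d_0$ be the Poisson differential for $u=0$. On multi-vector fields of weight $\mu$, the differential for general $u$ is $d_0+\xi_X\wedge$. Here $\xi$ is a fixed multiple of $u\mu$, so it ranges over $\ker\mu$.

Take the algebraic \v Cech complex of a $T$-stable affine cover. On its part of weight $\mu$, add $s\,d_0+\xi_X\wedge$ to the \v Cech differential, where $(s,\xi)\in\CC\times\ker\mu$. The added term raises the multi-vector degree. By the homological perturbation lemma, this family has the same cohomology as a polynomial family of differentials on the finite dimensional space $\bigoplus H^j(X,\wedge^iTX)_\mu$. So its Betti numbers are upper semi-continuous, and its Euler characteristic is constant. The Betti numbers are also unchanged when $(s,\xi)$ is rescaled. It therefore suffices to show that, for $s=0$ and generic $\xi$, the cohomology is the part of weight $\mu$ of $\bigoplus_x(\det T_xX)[-n]$.

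For $s=0$ we have the Koszul complex of $\xi_X$, as in \cite{CL}. The zero scheme of $\xi_X$ is the smooth fixed locus $\Sigma$ of $\ker\mu$. The cohomology sheaves are $\wedge^iT\Sigma\otimes\det\nu_\Sigma$, in degree $i+\codim\Sigma$. Each component of $\Sigma$ contains some $x\in X^T$, and on that component $\ker\mu$ acts on these sheaves through $\delta_x$. So the component contributes to the weight $\mu$ only if $\delta_x$ is proportional to $\mu$. In that case $\mu$ is not proportional to a root, so the component is $\{x\}$. It contributes $\det T_xX$ in degree $n$.
\end{proof}

\begin{example}\label{catalan}
For $P=B_+$, the variety $X^\circ$ is the intersection of two opposite big cells. Its compactly supported cohomology computes extensions between Verma modules \cite{RSW}. We obtain
\[
H^k(G/B_+,\pi)^T\cong\Ext^{\,n-k}_{\cO}\bigl(M(-2\rho),M(0)\bigr)^*,
\]
where $\cO$ is the Bernstein--Gelfand--Gelfand category. Part 2) of Theorem \ref{flag} applies to $G/B_+$ for all simple $G$ other than $SL_2$ and $SL_3$.

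For the Grassmannian of $k$-planes in $\CC^m$, the variety $X^\circ$ is the open positroid variety, where all cyclically consecutive Pl\"ucker coordinates are nonzero. If $\gcd(k,m)=1$, its total Betti number is $2^{m-1}$ times the rational Catalan number $\frac1m\binom mk$ \cite{GL}. So for $m\ge3$ and generic $u$, the entire Poisson cohomology has dimension $\bigl(2^{m-1}/m+1\bigr)\binom mk$.
\end{example}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
Assume first that $N\ge2$. We compute the restriction of $\cP_N$ to each $T$-leaf, and then split $\cP_N$ by means of a grading element.

Let $Z$ be any $T$-leaf, of codimension $c$. By Lemma \ref{transfer}, the ideal $\nu_Z^*$ in \eqref{ideal} is nilpotent and acts trivially on $K_X|_Z$. Restriction to $Z$, followed by contraction with $\det\nu_Z^*$, is thus a chain map
\begin{equation}\label{edge}
\cP_N|_Z\lra\cC\bigl(A_Z,\ \det\nu_Z\otimes K_X^N|_Z\bigr)[-c].
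\end{equation}
By Lemma \ref{leaf}, the target is $\cC(TZ\times\fa,(\det\nu_Z)^{1-N})[-c]$. On the target, $\res_x$ is a quasi-isomorphism by the Poincar\'e lemma. By Lemmas \ref{pullback} and \ref{transfer}, the composite of \eqref{edge} with $\res_x$ corresponds to the map of Proposition \ref{stalk}. So \eqref{edge} is a quasi-isomorphism. An abelian Lie algebra has no cohomology with coefficients in a nontrivial character, and $N\neq1$. Hence
\begin{equation}\label{restriction}
\cP_N|_Z\cong\begin{cases}\cL_Z^{1-N}[-c]\otimes\wedge^\bullet\fa^*&\text{if $Z$ is unimodular},\\0&\text{otherwise}.\end{cases}
\end{equation}

Let $H_1$ be a maximal reductive subgroup of $H$, and let $z$ be a grading element. Since $H\subset Q$, the group $H_1$ acts on the affine space $z+\fu$. It has a fixed point there, so we may assume that it fixes $z$. The element $z$ acts on $\fl$ by $\ad z$ and on $G$ by $\lambda_z$. It therefore acts on $\det\fl\otimes K_G$, on its square root $q^*K_X$, and on the complex $\cC(\tilde A,q^*K_X^N)$. This action preserves the $H_1$-basic cochains.

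The $H_1$-basic cochains form the complex of the pull-back of $A_X$ along $\varpi:G/H_1\to X$. That complex is quasi-isomorphic to $\varpi^{-1}\cP_N$. As $\varpi$ is a fiber bundle with affine spaces as fibers, $\varpi^{-1}$ is fully faithful on bounded derived categories. So $z$ defines an endomorphism $\zeta$ of $\cP_N$.

Let $x=q(g)$ and $y=p(g)$. The action of $\zeta$ on the stalk cohomology at $x$ is the action of $z$ on the cohomology of $\cC(Y\rtimes\fl,F^N)_y$. Elements of $\fl$ act by zero there, so we may replace $z$ by $z_y$. The map of Proposition \ref{stalk} commutes with $z_y$, and $z_y$ acts by zero on $\fs_y/\fs'_y$. By \eqref{trace}, $\zeta$ thus acts on the stalk cohomology by the scalar
\begin{equation}\label{scalar}
(N-1)\Bigl(\tfrac12\tr(\ad z|_\fl)+e(y)\Bigr).
\end{equation}
This scalar is constant along each unimodular $T$-leaf.

It follows that some nonzero polynomial in $\zeta$ kills all cohomology sheaves of $\cP_N$, and is therefore nilpotent. Idempotents split in the derived category, so $\cP_N$ is the direct sum of the generalized eigenspaces $\cP^{(a)}$ of $\zeta$. Let $Z^{(a)}$ be the union of the unimodular $T$-leaves on which \eqref{scalar} equals $a$. Then $\cP^{(a)}$ agrees with $\cP_N$ on $Z^{(a)}$ and has zero stalks elsewhere. By Lemma \ref{unimodular}, no $T$-leaf in $Z^{(a)}$ meets the closure of another. So $Z^{(a)}$ is locally closed, and these $T$-leaves are its components. Thus $\cP^{(a)}$ is the extension by zero of $\cP_N|_{Z^{(a)}}$. Together with \eqref{restriction}, this proves \eqref{decomposition} for $N\ge2$.

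Now let $N\le0$ and $n=\dim X$. Corollary \ref{duality} gives
\[
\cP_N\cong(\DD\cP_{2-N})[-2n-r].
\]
The dual of $j_!\cL_Z^{N-1}[-c_Z]$ is $Rj_*\cL_Z^{1-N}[2n-c_Z]$, and the dual of $\wedge^\bullet\CC^r$ is $\wedge^\bullet\CC^r[r]$. This proves \eqref{decomposition} for $N\le0$.

Finally, take hypercohomology in \eqref{decomposition}. It is finite dimensional, because the $T$-leaves are algebraic. By Lemma \ref{invariants}, the two graded spaces in the last assertion of the theorem become isomorphic after tensoring with $\wedge^\bullet\CC^r$. Dividing their Poincar\'e polynomials by $(1+t)^r$ completes the proof. \qed

\section{Poisson homogeneous spaces of compact groups}

\subsection{Comparison with the complexification}
Let $K$ be a compact real form of $G$ containing $T_c$, and let $\sigma$ be the corresponding conjugation of $\fg$. Assume from now on that $u$ is \emph{imaginary}, meaning that $u(i\ft_c)\subset\ft_c$. Regard $\fg$ as a real Lie algebra with the form $\operatorname{Im}\kappa$. Its Lagrangian subalgebras $\fk$ and
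\[
\fk^*=\fn_++\{x+ux\mid x\in i\ft_c\}
\]
define the standard Poisson structure $\pi_K$. For $u=0$ it is the structure of \cite{LW}. The map $x\mapsto(x,\sigma x)$ identifies the complexification of this Manin triple with that of \S\ref{standard}, up to a nonzero constant factor in the form. This factor does not affect cohomology.

Let $(M=K/H_0,\pi)$ be any Poisson homogeneous space of $(K,\pi_K)$. Complexifying $H_0$ and the Drinfeld subalgebra gives an affine Poisson homogeneous space $X=G/H$ of $(G,\pi_G)$, which is a complexification of $M$. The Poisson cohomology of $M$ is taken with $C^\infty$ cochains.

\begin{theorem}\label{compact}
For $N\ne1$, the space $H^k(M,\pi;K_M^N)^T$ is finite dimensional. It is isomorphic to
\[
\begin{array}{ll}
\displaystyle\bigoplus_Z\ \varinjlim_\Omega H^{k-c_Z}\bigl(Z\cap\Omega;\ \cL_Z^{1-N}\bigr)&\quad\text{if }N\le0,\\[3mm]
\displaystyle\bigoplus_Z\ H_c^{k-c_Z}\bigl(Z\cap M;\ \cL_Z^{1-N}\bigr)&\quad\text{if }N\ge2.
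\end{array}
\]
Here $Z$ runs over the unimodular $T$-leaves of $X$, and $\Omega$ runs over the open neighborhoods of $M$ in $X$.
\end{theorem}

\begin{proof}
Let $\cP_N^\infty$ be the complex of smooth cochains of $T^*M\rtimes\ft_c$ with coefficients in $K_M^N\otimes\CC$. Consider the restriction map $\cP_N|_M\to\cP_N^\infty$. Apply Lemma \ref{pullback} to $p$ and $q$, both holomorphically on $G$ and smoothly on $K$. This identifies the map, on stalk cohomology, with the corresponding map for $\cC(Y\rtimes\fl,F^N)$ along $p(K)=T_c\backslash K$. Since $Y$ is a complexification of $p(K)$, the latter map is a quasi-isomorphism by Lemma \ref{regular} and Theorem \ref{Dmod}.

Now restrict \eqref{decomposition} to $M$ and take hypercohomology. It is finite dimensional, because the summands are $\mathbb R$-constructible and $M$ is compact. Use Lemma \ref{invariants} and cancel $\wedge^\bullet\CC^r$ as before.
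\end{proof}

\subsection{Symmetric spaces, the group $K$, and the flag manifold}
In three cases we can replace $\Omega$ by all of $X$.

(a) Let $\theta$ be an involution of $K$, and let $K_0$ be its fixed subgroup. The real form $\fk_0+i\fk_0^\perp$ of $\fg$ is the Drinfeld subalgebra of a Poisson structure on $M=K/K_0$. For $u=0$ it is the structure studied in \cite{FL} and \cite[Example 5.14]{Lu}. The complexified subalgebra $\fl$ is the graph of $\theta$. For $x=gH$ put $\theta_x=\Ad_g\theta\Ad_g^{-1}$. By \S\ref{review},
\[
X^\circ=\{x\in X\mid\theta_x(\fb_+)+\fb_-=\fg\}.
\]

(b) Let $M=K$ with the Poisson structure $\pi_K$, and let $T_c$ act by left translations. Then $X=G$ and $\fl=\fg^*$.

(c) Let $M=K/T_c$ with the projection of $\pi_K$, called the Bruhat Poisson structure. Then $X=G/T$ and $\fl=\ft+(\fn_+\oplus\fn_-)$.

Recall that the double Bruhat cell $G^{v,w}=B_+vB_+\cap B_-wB_-$ is irreducible of dimension $r+\ell(v)+\ell(w)$ \cite{FZ}.

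\begin{theorem}\label{three}
In cases (a) and (b) there are isomorphisms of graded algebras
\[
H^\bullet(K/K_0,\pi)^T\cong H^\bullet(X^\circ),\qquad H^\bullet(K,\pi_K)^T\cong H^\bullet(G^{w_0,w_0}).
\]
In case (c),
\[
H^k(K/T_c,\pi)^T\cong\bigoplus_{w\in W}H^{k-2\ell(w_0w)}(G^{w,w}/T).
\]
As graded vector spaces, the answers are the same with coefficients in $K_M^N$ for all $N\le0$.
\end{theorem}

The proof uses a flow along the $T$-leaves, in the spirit of the Matsuki correspondence for sheaves \cite{MUV}.

\begin{lemma}\label{morse}
In each of the three cases there is a proper smooth function $\phi\ge0$ on $X$, with zero set $M$, whose restriction to any $T$-leaf has no critical point outside $M$.
\end{lemma}

\begin{proof}
Our functions will be $K$-invariant. Define $m(x)\in\fg$ by $\partial\phi(v_X(x))=\kappa(m(x),v)$. Then $m$ is $K$-equivariant and takes values in $i\fk$. Suppose that $x=gH$ is a critical point of $\phi$ on its $T$-leaf. By \eqref{conormal} and $\sigma m=-m$,
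\[
m(x)=a-\sigma a\quad\text{for some }a\in\fn_+\text{ with }(a,\sigma a)\in\Ad_g\fl .
\]
If $[a,\sigma a]=0$, then $m(x)$ is both nilpotent and semi-simple, so it is zero.

(a) Use the polar decomposition $X\cong K\times_{K_0}i\fk_0^\perp$, and let $\phi$ be the squared norm on the fibers. Here $\sigma a=\theta_xa$. So $a+\sigma a$ lies in $\fk$ and fixes $x$, and hence commutes with $m(x)$. Thus $[a,\sigma a]=0$. So $x$ is a critical point of $\phi$ on $X$, and $x\in M$.

(b) Write $g=\exp(\xi)k$ with $\xi\in i\fk$ and $k\in K$, and put $\phi=\kappa(\xi,\xi)$. Then $m(g)=\xi$. Let $\eta=(a,\sigma a)$, so that $e^{-\ad\xi}\eta\in\Ad_k\fg^*$. The conjugation $(v,v')\mapsto(\sigma v',\sigma v)$ of $\fd$ fixes $\eta$, preserves $\Ad_k\fg^*$, and negates $\xi$. So $\sinh(\ad\xi)\eta\in\Ad_k\fg^*$. As $\eta=(a,a)-(0,\xi)$, this element also lies in the diagonal $\fg$, and therefore vanishes. Since $\ad\xi$ is diagonalizable with real eigenvalues, $[\xi,a]=0$. Hence $[a,\sigma a]=0$ and $\xi=0$.

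(c) Let $v_\pm$ be unit vectors of weights $\pm\rho$ in the irreducible module of highest weight $\rho$. Put
\[
\phi(gT)=\log\bigl(\|gv_+\|^2\,\|gv_-\|^2\bigr).
\]
For $k\in K$ and $n\in\exp\fn_+$, we have $\phi(knT)=\log\|nv_-\|^2$. The orbit map $n\mapsto nv_-$ is a closed embedding, and $nv_--v_-$ is orthogonal to $v_-$. So $\phi$ is proper and nonnegative, and its zero set is $M$.

Write $g\in k_\pm B_\pm$ with $k_\pm\in K$, and set $h_\pm=\Ad_{k_\pm}\rho\in i\fk\cap\Ad_g\fb_\pm$. Then $m(x)=h_+-h_-$. The nilpotent element $(a,\sigma a)$ of $\Ad_g\fl$ lies in $\Ad_g(\fn_+\oplus\fn_-)$, so
\[
\kappa(h_+,a)=\kappa(h_-,\sigma a)=0.
\]
Applying $\sigma$, we find that $h_+$ and $h_-$ are both orthogonal to $a$ and $\sigma a$. Hence $\kappa(m(x),m(x))=0$, and $h_+=h_-$. Thus $k_+^{-1}g\in B_+\cap B_-=T$, which means that $x\in M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
By Lemma \ref{morse} and a partition of unity, there is a smooth section of $A_X$ over $X\setminus M$ whose anchor, as a real vector field, decreases $\phi$ at unit speed. Its flow preserves the $T$-leaves. Since $\phi$ is proper, the inclusion $Z\cap\{\phi<\epsilon\}\subset Z$ is a homotopy equivalence for every $T$-leaf $Z$ and every $\epsilon>0$. So we may take $\Omega=X$ in Theorem \ref{compact}. The proof of that theorem then shows that restriction
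\[
H^\bullet(X,\pi;K_X^N)^T\lra H^\bullet(M,\pi;K_M^N)^T
\]
is an isomorphism for $N\le0$.

In case (a), $\fu=0$, so $0$ is a grading element. In case (b), $\fl$ contains the grading element $(u\rho+\rho,u\rho-\rho)$, and $X^\circ=G^{w_0,w_0}$. Both cases follow from Theorem \ref{main} and Corollary \ref{open}.

In case (c), the $\fl$-orbits in $Y$ are products of Bruhat cells, and the $T$-leaves are the varieties $G^{v,w}/T$. We have $\chi_\fl=0$. At $y=(B_+v,B_-w)$, the character $\rho_y$ restricts to $v^{-1}\rho-w^{-1}\rho$ on $\ft$, and $\fs_y=\ft+\fs'_y$. By \eqref{trace}, the $T$-leaf is unimodular exactly when $v=w$. Its codimension is then $2\ell(w_0w)$. On the corresponding orbit in $Y$, which is an affine space, $F$ has a nonzero flat section. This section pulls back to $G^{w,w}$, and it descends along the connected fibers of $q$. So $\cL_Z$ is trivial by Lemmas \ref{leaf} and \ref{transfer}.
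\end{proof}

\begin{example}
Let $K=SU(2)$. In case (c), the two varieties are $\{(a,d)\in\CC^2\mid ad\ne1\}$ and a point. The first has Betti numbers $1,1,1$, and the second adds a class in degree $2$. In case (a) with $K_0=SO(2)$, the variety $X^\circ$ is $\{xy=1-z^2,\ z\ne0\}$. In both cases the Poisson Betti numbers of $S^2$ come out as $1,1,2$, in agreement with \cite{Gi,Ro}.
\end{example}

\subsection{The non-invariant part}

\begin{theorem}\label{generic}
For almost every imaginary $u$ the following holds. In case (c), and in case (a) when $\theta$ is inner,
\[
H^\bullet(M,\pi;K_M^N)=H^\bullet(M,\pi;K_M^N)^T\qquad\text{for all }N\ne1.
\]
Thus Theorems \ref{compact} and \ref{three} give the entire cohomology.
\end{theorem}

\begin{proof}
In these cases $\chi_\fl=0$. By \cite[Corollary 4.12]{Lu}, the cohomology is $H^\bullet(\fl,H_0;V)$, where $V$ is the $(\fd,H_0)$-module of smooth $N/2$-densities on $K$. Let $V_\mu$ be the subspace of weight $\mu$ for left translations by $T_c$. Write $V=V_0\oplus V'$, where $V'$ is the closed span of the $V_\mu$ with $\mu\neq0$. We must prove the vanishing of
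\[
H^\bullet(\fl,H_0;V')=\Ext^\bullet_{(\fd,H_0)}\bigl(\cU(\fd)/\cU(\fd)\fl,\ V'\bigr).
\]
By the argument of Wigner's lemma \cite[Chapter I, \S4]{BW}, a central element of $\cU(\fd)$ which lies in $\cU(\fd)\fl$ acts by zero on this space.

For $f\in\CC[\ft^*]^W$, let $C_f$ be the central element of $\cU(\fg)$ with Harish-Chandra image $f$. Put $\zeta_f=C_f\otimes1-1\otimes C_f^\dagger$, where $\dagger$ is the antipode. Then $\zeta_f\in\cU(\fd)\fl$ when $\fl$ is the diagonal, and hence when $\fl$ is the graph of any inner automorphism. The same holds in case (c). Indeed, $\zeta_f$ acts by $f(\rho+\mu_1)-f(\rho-\mu_2)$ on a vector of weight $(\mu_1,\mu_2)$ killed by $\fn_+\oplus\fn_-$, and this polynomial vanishes when $\mu_1+\mu_2=0$.

Since $K\cong\exp(\fk^*)\backslash G$, the module $V_\mu$ is a principal series of $G$. It is induced, without normalization, from the character
\[
\bigl(\tfrac12(\mu+u\mu)+N\rho,\ \ \tfrac12(\mu-u\mu)-N\rho\bigr)
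\]
of $\fb_+\oplus\fb_-$. So $\zeta_f$ acts on $V_\mu$ by the scalar $f(a_+)-f(a_-)$, where
\[
a_\pm=(N-1)\rho+\tfrac12(u\mu\pm\mu).
\]

Let $w\in W$ and $\mu\ne0$. The real part of $a_+-wa_-$ is
\[
(N-1)(\rho-w\rho)+\tfrac12(\mu+w\mu),
\]
which lies in a fixed lattice. The remaining term $\frac12(1-w)u\mu$ is imaginary. If $w$ fixes $\mu^\perp$ pointwise, then $w=1$ or $w\mu=-\mu$, and in both cases the real part is nonzero. Otherwise $u\mapsto(1-w)u\mu$ is a nonzero linear map whose matrix is integral in suitable fixed bases. In any ball, the set of $u$ with $|(1-w)u\mu|<\epsilon|\mu|^{-r-1}$ then has measure $O(\epsilon|\mu|^{-r-1})$. Sum over $\mu$ and let $\epsilon\to0$. We conclude that for almost every $u$ there is $\epsilon>0$ such that
\begin{equation}\label{dioph}
|a_+-wa_-|\ge\epsilon|\mu|^{-r-1}\qquad\text{for all }w\in W\text{ and }\mu\ne0.
\end{equation}

Let $f_1,\dots,f_r$ generate $\CC[\ft^*]^W$, and put $c_i(\mu)=f_i(a_+)-f_i(a_-)$. For a linear form $\psi$, the coefficients of $\prod_w(s-\psi(wb))$, as a polynomial in $s$, are $W$-invariant in $b$. This product vanishes for $b=a$ and $s=\psi(a)$. Hence $\prod_w\psi(a-wb)$ is a combination of the $f_i(a)-f_i(b)$, with coefficients polynomial in $(a,b,\psi)$.

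Given $|W|$ nonzero vectors, there is a unit linear form $\psi$ whose absolute value on each of them is at least a fixed positive multiple of its length. Apply this to the vectors in \eqref{dioph}. It follows that $\sum_i|c_i(\mu)|^2$ is bounded below by a positive multiple of a negative power of $|\mu|$. Therefore the Fourier multipliers
\[
R_i=\overline{c_i(\mu)}\Big/\sum_j|c_j(\mu)|^2
\]
have polynomial growth, and they define endomorphisms of the $(\fd,H_0)$-module $V'$. They satisfy $\sum_iR_i\zeta_{f_i}=1$ on $V'$. So the identity acts by zero on $H^\bullet(\fl,H_0;V')$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BW} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.
\bibitem{BIL} H. Bursztyn, D. Iglesias-Ponte, and J.-H. Lu, Dirac geometry and integration of Poisson homogeneous spaces, \emph{J. Differential Geom.} 126 (2024).
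\bibitem{BL} H. Bursztyn and H. Lima, Poisson cohomology of ``book'' Poisson structures, arXiv:2603.17277.
\bibitem{CL} J. Carrell and D. Lieberman, Holomorphic vector fields and Kaehler manifolds, \emph{Invent. Math.} 21 (1973).
\bibitem{CO} W. Casselman and M. S. Osborne, The $\fn$-cohomology of representations with an infinitesimal character, \emph{Compositio Math.} 31 (1975).
\bibitem{Dr} V. Drinfeld, On Poisson homogeneous spaces of Poisson--Lie groups, \emph{Theoret. Math. Phys.} 95 (1993).
\bibitem{EL1} S. Evens and J.-H. Lu, Poisson harmonic forms, Kostant harmonic forms, and the $S^1$-equivariant cohomology of $K/T$, \emph{Adv. Math.} 142 (1999).
\bibitem{EL2} S. Evens and J.-H. Lu, On the variety of Lagrangian subalgebras, II, \emph{Ann. Sci. \'Ecole Norm. Sup.} 39 (2006).
\bibitem{ELW} S. Evens, J.-H. Lu, and A. Weinstein, Transverse measures, the modular class and a cohomology pairing for Lie algebroids, \emph{Quart. J. Math.} 50 (1999).
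\bibitem{FT} P. Feng and B. Tsygan, Hochschild and cyclic homology of quantum groups, \emph{Comm. Math. Phys.} 140 (1991).
\bibitem{FZ} S. Fomin and A. Zelevinsky, Double Bruhat cells and total positivity, \emph{J. Amer. Math. Soc.} 12 (1999).
\bibitem{FL} P. Foth and J.-H. Lu, A Poisson structure on compact symmetric spaces, \emph{Comm. Math. Phys.} 251 (2004).
\bibitem{GL} P. Galashin and T. Lam, Positroids, knots, and $q,t$-Catalan numbers, \emph{Duke Math. J.} 173 (2024).
\bibitem{Gi} V. L. Ginzburg, Momentum mappings and Poisson cohomology, \emph{Internat. J. Math.} 7 (1996).
\bibitem{GY} K. Goodearl and M. Yakimov, Poisson structures on affine spaces and flag varieties, II, \emph{Trans. Amer. Math. Soc.} 361 (2009).
\bibitem{Ho} W. Hong, Poisson cohomology of holomorphic toric Poisson manifolds, I, \emph{J. Algebra} 527 (2019).
\bibitem{HTT} R. Hotta, K. Takeuchi, and T. Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.
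\bibitem{Ka} E. Karolinsky, A classification of Poisson homogeneous spaces of complex reductive Poisson--Lie groups, \emph{Banach Center Publ.} 51 (2000).
\bibitem{KK} M. Kashiwara and T. Kawai, On holonomic systems of microdifferential equations, III, \emph{Publ. Res. Inst. Math. Sci.} 17 (1981).
\bibitem{KS} M. Kashiwara and P. Schapira, Moderate and formal cohomology associated with constructible sheaves, \emph{M\'em. Soc. Math. France} 64 (1996).
\bibitem{Ko} B. Kostant, Lie algebra cohomology and the generalized Borel--Weil theorem, \emph{Ann. of Math.} 74 (1961).
\bibitem{Lu97} J.-H. Lu, Poisson homogeneous spaces and Lie algebroids associated to Poisson actions, \emph{Duke Math. J.} 86 (1997).
\bibitem{Lu} J.-H. Lu, A note on Poisson homogeneous spaces, \emph{Contemp. Math.} 450 (2008). Numbering refers to the arXiv version of June 2007.
\bibitem{LW} J.-H. Lu and A. Weinstein, Poisson Lie groups, dressing transformations, and Bruhat decompositions, \emph{J. Differential Geom.} 31 (1990).
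\bibitem{LY} J.-H. Lu and M. Yakimov, Group orbits and regular partitions of Poisson manifolds, \emph{Comm. Math. Phys.} 283 (2008).
\bibitem{MPS} M. Matviichuk, B. Pym, and T. Schedler, A local Torelli theorem for log symplectic manifolds, arXiv:2010.08692.
\bibitem{MUV} I. Mirkovi\'c, T. Uzawa, and K. Vilonen, Matsuki correspondence for sheaves, \emph{Invent. Math.} 109 (1992).
\bibitem{PS} B. Pym and T. Schedler, Holonomic Poisson manifolds and deformations of elliptic algebras, in \emph{Geometry and physics}, Vol. II, Oxford Univ. Press, 2018.
\bibitem{RSW} S. Riche, W. Soergel, and G. Williamson, Modular Koszul duality, \emph{Compos. Math.} 150 (2014).
\bibitem{Ro} D. Roytenberg, Poisson cohomology of $SU(2)$-covariant ``necklace'' Poisson structures on $S^2$, \emph{J. Nonlinear Math. Phys.} 9 (2002).
\end{thebibliography}
\end{document}
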